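# Efficient M-Estimation of Matrix Exponential Spatial Models under Unknown Heteroskedasticity: A Sharp Entropy Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Doğan, Taşpınar and Jin (2023) show that an M-estimator of the matrix exponential spatial model is consistent and asymptotically normal under unknown heteroskedasticity. They require more than four moments and a high-level identification condition, and they regard the best moment functions as infeasible. We construct an estimator that needs only uniformly square integrable errors and is never asymptotically less efficient than theirs. Whatever the heteroskedasticity, it matches the best of $e^{o(n)}$ prespecified robust GMM estimators, and this number is sharp. We then show that the best moment functions are feasible on a class of variance vectors if and only if the class has metric entropy $o(n)$. We also give a necessary and sufficient condition for identification by robust moments.

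## 1 Introduction and motivation

Spatial regressions are often fitted to units of very different sizes, whose disturbances cannot be expected to share a variance. In spatial autoregressive models, the usual remedy combines linear moments with quadratic moments whose matrices have zero diagonals (Kelejian and Prucha, 2010; Lin and Lee, 2010). We call these *robust moments*. For the matrix exponential spatial specification (MESS) of LeSage and Pace (2007), Debarsy et al. (2015) develop the corresponding GMM estimator. They also show that quasi maximum likelihood can remain consistent when the weights matrices commute. Yang et al. (2023), henceforth YDTJ, handle non-commuting matrices by adjusting the quasi score. Their Theorems 4.1–4.3 give consistency, asymptotic normality and valid standard errors for the resulting M-estimator (ME).

These theorems do not address efficiency. The best robust moments depend on $n$ unknown variances, and YDTJ (Section 5.2) describe them as infeasible. The theorems also require moments beyond the fourth, and their identification condition can fail in identified models.

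We improve the theorems in three ways. First, under uniform square integrability, we construct an asymptotically normal estimator whose covariance matrix never exceeds that of the ME. It also competes with all GMM estimators built from a dictionary of $e^{o(n)}$ robust moments, without sparsity conditions or a model for the variances. Second, we determine exactly the classes of variances on which the infeasible best GMM estimator can be matched. In particular, no estimator matches it under unrestricted heteroskedasticity in a model with an intercept and row-normalized weights. Third, we replace the high-level identification condition by a condition on the model, which is necessary and sufficient on every convex class of variances.

Several earlier results are close to ours. Jin et al. (2024) derive best linear and quadratic moments for a broad class of spatial models, and Robinson (2010) adapts to the density of i.i.d. spatial innovations. In regression with independent observations, Carroll (1982) and Robinson (1987) match GLS when the variance is a function of the regressors. Cragg (1983), Lu and Wooldridge (2020) and Gafarov (2023) improve on least squares without a correct variance model. Young and Shah (2024) choose weights by minimizing an estimated sandwich variance, and Belloni et al. (2012) select among many instruments under sparsity. Ritov and Bickel (1990) show that information bounds can be unattainable. To our knowledge, the entropy characterization is new.

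Our construction borrows cross-fitting (Schick, 1986), convex aggregation (Juditsky and Nemirovski, 2000), the group lasso norm (Yuan and Lin, 2006) and Gaussian randomization (Tian and Taylor, 2018). Here the added noise plays the role of Le Cam's discretization device. The identification proof uses convex separation, as in Goldenshluger et al. (2015).

Section 2 sets out the model, and Section 3 presents the estimator. Sections 4 and 5 treat feasibility and identification. Section 6 lists what remains open. All proofs are in the Appendix.

## 2 Model specification

We study the MESS(1,1) model

$$e^{\lambda_0W}Y=X\beta_0+U,\qquad e^{\rho_0M}U=V,$$

where $X$ is $n\times k$. Let $\gamma=(\beta',\lambda,\rho)'\in\mathbb R^d$, with $d=k+2$, and let $V(\gamma)=e^{\rho M}(e^{\lambda W}Y-X\beta)$. The design, the error laws and $\gamma_0$ may depend on $n$.

A matrix is *bounded* if its row and column sum norms are bounded uniformly in $n$. A vector is bounded if its entries are. We write $A_D=A-\mathrm{Diag}(A)$, $\|x\|_n^2=x'x/n$ and $\|A\|_n^2=\mathrm{tr}(A'A)/n$. The symbol $\preceq$ denotes the positive semidefinite order, and $c,C$ are generic positive constants.

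**Assumption 1.** The errors $v_i$ are independent with mean zero and variances $s_i$, and $\sup_{n,i}\mathrm E[v_i^21(|v_i|>K)]\to0$ as $K\to\infty$.

**Assumption 2.** The matrices $W$ and $M$ are bounded and have zero diagonals. The matrix $X$ is non-stochastic with bounded entries. The parameter space $\Gamma$ is a compact box, and $\gamma_0$ lies in a fixed closed box $\Theta$ in its interior.

Let $\alpha$ range over the one- and two-element subsets of $\{1,\dots,n\}$, and put $x^\alpha=\prod_{i\in\alpha}x_i$. A robust moment is an array $g=(g_\alpha)$, evaluated as

$$g[x]=\sum_\alpha g_\alpha x^\alpha .$$

The coefficients $g_\alpha$ may be vectors. An *envelope* is an array $\omega_\alpha\ge0$ with $\max_i\sum_{\alpha\ni i}\omega_\alpha\le C$. A family of moments $g(\gamma)$ is *admissible* if one envelope dominates the coefficients of all members, and their first two derivatives, on $\Gamma$. When the argument is omitted, it is $\gamma_0$.

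Let $\mathbb W=e^{\rho M}We^{-\rho M}$. Then $\partial V(\gamma)/\partial\gamma_l=m_l+L_lV(\gamma)$, where

$$(m_l,L_l)=\begin{cases}(-e^{\rho M}X_l,\ 0)&\text{for }\beta_l,\\ (\mathbb We^{\rho M}X\beta,\ \mathbb W)&\text{for }\lambda,\\ (0,\ M)&\text{for }\rho.\end{cases}$$

Define $\psi_\alpha(\gamma,s)\in\mathbb R^d$ by $\psi_{\{i\},l}=m_{l,i}$ and $\psi_{\{i,j\},l}=L_{l,ij}s_j+L_{l,ji}s_i$. The products $v^\alpha$ are centered and uncorrelated. Hence the normalized covariance and the expected Jacobian of robust moments are

$$\Omega(g,h)=\frac1n\sum_\alpha g_\alpha h_\alpha's^\alpha,\qquad \Psi(g)=\frac1n\sum_\alpha g_\alpha\psi_\alpha(\gamma_0,s)'.\tag{2.1}$$

We abbreviate $\Omega(g,g)$ to $\Omega(g)$.

When all $s_i>0$, the *best moments* are $g^*_\alpha(\gamma,s)=\psi_\alpha(\gamma,s)/s^\alpha$. Put $\mathcal I=\Omega(g^*)$. Since $\Psi(f)=\Omega(f,g^*)$, the equality $\Psi(f)=I_d$ implies that $\mathcal I$ is nonsingular and that

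$$\Omega(f)=\mathcal I^{-1}+\Omega(f-\mathcal I^{-1}g^*).\tag{2.2}$$

Thus $\mathcal I^{-1}$ is the covariance matrix of the infeasible best robust GMM estimator.

The matrix $e^{\rho M}$ is dominated entrywise by $e^{C|M|}$. Therefore $\{g^*(\cdot,s):s\in[a,b]^n\}$ is admissible for fixed $0<a<b$. So is the adjusted score of YDTJ, whose three blocks are

$$X'e^{\rho M'}V(\gamma),\qquad -(V(\gamma)+e^{\rho M}X\beta)'\mathbb W_DV(\gamma),\qquad -V(\gamma)'MV(\gamma).\tag{2.3}$$

## 3 M-estimation approach

### 3.1 The estimator

We start from a *baseline* $g^0$, which is an admissible vector of a fixed number of moments. Let $S(\gamma)=g^0(\gamma)[V(\gamma)]$.

**Assumption 3.** There is $\kappa>0$ such that $\|n^{-1}\mathrm ES(\gamma)\|\ge\kappa\|\gamma-\gamma_0\|$ for all $\gamma\in\Gamma$ and all large $n$.

The conditions of YDTJ imply Assumption 3 for the baseline (2.3); see Appendix C.2. Section 5 supplies a baseline in cases where their conditions fail.

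Next, let $g=(g_1,\dots,g_J)'$ be an admissible *dictionary* of scalar moments. For a $d\times J$ matrix $B$, let $\|B\|_{1,2}$ be the sum of the Euclidean norms of its columns. Given $R>0$, define

$$f^0=\Psi(g^0)^+g^0,\qquad u_B=Bg-\Psi(Bg)f^0,\qquad B^\circ\in\arg\min_{\|B\|_{1,2}\le R}\mathrm{tr}\,\Omega(f^0+u_B),\tag{3.1}$$

where $^+$ is the Moore–Penrose inverse. Put

$$u^\circ=u_{B^\circ},\qquad f^\circ=f^0+u^\circ,\qquad \mathcal V^0=\Omega(f^0),\qquad \mathcal V=\Omega(f^\circ).$$

The moments $u_B$ have zero Jacobian, so they act as control variates. Algorithm 1 estimates the best one.

**Algorithm 1.**

1. Compute $\tilde\gamma\in\arg\min_{\gamma\in\Gamma}\|S(\gamma)\|$.
2. Assign the units independently and uniformly to three folds $F_1,F_2,F_3$. Draw independent $\xi\sim N(0,I_n)$ and $\xi_0\sim N(0,I_d)$. Set $\hat s_i=(v_i(\tilde\gamma)+\xi_i)^2-1$. Let $\check\gamma$ be the projection of $\tilde\gamma+n^{-1/2}\xi_0$ on $\Gamma$.
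3. For each fold $r$, obtain $\hat\Omega_r$ and $\hat\Psi_r$ from (2.1) by replacing $(\gamma_0,s)$ with $(\check\gamma,\hat s)$ and $\sum_\alpha$ with $\sum_{\alpha\subset F_r}3^{|\alpha|}$. Carry out (3.1) with these estimates and with all moments evaluated at $\check\gamma$. Call the results $\hat f^0_r$, $\hat B_r$ and $\hat u_r$.
4. If $\alpha$ meets two folds, let $r(\alpha)$ be the third. If it meets one, let $r(\alpha)$ be the next fold in cyclic order. Set $\hat u_\alpha=(\hat u_{r(\alpha)})_\alpha$ and

$$\hat\gamma=\tilde\gamma-\frac1n\hat u[V(\tilde\gamma)],\qquad \hat{\mathcal V}=\frac13\sum_{r=1}^3\hat\Omega_r(\hat f^0_r+\hat u_r).$$

Sample splitting alone does not give independence here, because an estimated residual can involve every error. The added noise removes this difficulty.

### 3.2 Large sample properties

We call a sequence *asymptotically* $N(0,\mathcal V_n)$ if its bounded Lipschitz distance from that law tends to zero.

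**Theorem 3.1.** *Let Assumptions 1–3 hold, let $\log J=o(n)$, and fix $R>0$.*

*(i) We have*

$$\sqrt n(\tilde\gamma-\gamma_0)=-n^{-1/2}f^0[V]+o_p(1),\qquad \sqrt n(\hat\gamma-\gamma_0)=-n^{-1/2}f^\circ[V]+o_p(1).$$

*These vectors are asymptotically $N(0,\mathcal V^0)$ and $N(0,\mathcal V)$, respectively. Moreover, $\hat{\mathcal V}=\mathcal V+o_p(1)$.*

*(ii) $\mathcal V\preceq\mathcal V^0$.*

*(iii) For every $B$ with $\Psi(Bg)=I_d$,*

$$\mathcal V\preceq\Omega(Bg)+\frac{\|B\|_{1,2}}{R}\,\mathrm{tr}(\mathcal V^0)\,I_d .$$

*If also $\|B\|_{1,2}\le R$, then $\mathrm{tr}\,\mathcal V\le\mathrm{tr}\,\Omega(Bg)$.*

*Proof.* Appendix B.1 gives the proof. ∎

With the baseline (2.3), $\tilde\gamma$ is the ME with probability approaching one. Part (i) therefore extends the consistency and normality theorems of YDTJ to two moments. Part (ii) shows that $\hat\gamma$ is at least as precise for every linear combination of the parameters. The ratio of the variances can be arbitrarily large (Appendix C.3). If the $s_i$ are bounded away from zero, (2.2) gives $\mathcal V\succeq cI_d$, so Wald inference is valid.

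A regular GMM estimator built from dictionary moments has covariance matrix $\Omega(Bg)$ for some $B$ with $\Psi(Bg)=I_d$. Part (iii) thus compares $\hat\gamma$ with all such estimators at once, and its slack can be removed.

**Corollary 3.2.** *Fix the design, $g^0$, $\kappa$, a dictionary with $\log J=o(n)$, and a bounded function $\tau(K)\to0$. There is a sequence $R_n\to\infty$ with the following property. Whenever Assumptions 1–3 hold with $\mathrm E[v_i^21(|v_i|>K)]\le\tau(K)$ for all $K\ge0$, Theorem 3.1 holds with $R=R_n$. In particular,*

$$\mathcal V\preceq\Omega(Bg)+o(1)I_d$$

*uniformly over $B$ with $\Psi(Bg)=I_d$ and $\|B\|_{1,2}\le C$.*

*Proof.* Appendix B.2 gives the proof. ∎

Bounded variances alone would not give normality. If $v_i=\pm\sqrt n$ with probability $1/(2n)$ each, and $v_i=0$ otherwise, then $V=0$ with probability tending to $e^{-1}$.

The randomization can be removed. The leading term in (i) depends only on the data, so the coordinatewise conditional median of $\hat\gamma$ given $Y$ has the same expansion.

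## 4 Feasibility of the best moment functions

Let $\mathcal S_n\subset[a,b]^n$ be any nonempty class of variance vectors, where $0<a<b$. The distance between two sets of best moments is

$$\mathsf d_\gamma(s,s')^2=\frac1n\sum_\alpha\|g^*_\alpha(\gamma,s)-g^*_\alpha(\gamma,s')\|^2 .$$

Let $N(\epsilon,\mathcal S_n,\mathsf d)$ denote the covering number. A *model sequence* is any sequence of models that satisfies Assumption 1 with $\gamma_0\in\Theta$ and $s\in\mathcal S_n$. Estimators may be randomized and may depend on $\mathcal S_n$.

**Theorem 4.1.** *Let Assumption 2 hold. Suppose that some baseline satisfies Assumption 3 uniformly over $\gamma_0\in\Theta$ and $s\in\mathcal S_n$. The following are equivalent.*

*(a) $\log N(\epsilon,\mathcal S_n,\mathsf d_\gamma)=o(n)$ for every $\epsilon>0$ and $\gamma\in\Theta$.*

*(b) Some estimator $\bar\gamma$ is equivalent to the infeasible best GMM estimator along every model sequence:*

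$$\sqrt n(\bar\gamma-\gamma_0)=-n^{-1/2}\mathcal I^{-1}g^*[V]+o_p(1).$$

*Under (a), Algorithm 1 achieves (b) with a suitable dictionary and a fixed $R$.*

*Suppose also that, at some interior point of $\Theta$, the entries of one column of $e^{\rho M}X$ are bounded away from zero in absolute value. Then (a) and (b) are equivalent to each of the following.*

*(c) $\log N(\epsilon,\mathcal S_n,\|\cdot\|_n)=o(n)$ for every $\epsilon>0$.*

*(d) For some estimator $\bar\gamma$, along every model sequence with uniformly bounded errors, $\sqrt n(\bar\gamma-\gamma_0)$ is asymptotically $N(0,\mathcal V_n)$ for some $\mathcal V_n\preceq\mathcal I^{-1}+o(1)I_d$.*

*Proof.* Appendix B.3 gives the proof. ∎

The condition on $e^{\rho M}X$ holds if $X$ contains an intercept and $M$ is row-normalized, because that column is then constant and equal to $e^\rho$. Condition (c) implies (a) for every design. It covers the following classes.

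- The variances are functions of location or covariates, drawn from an equicontinuous family on a compact set. Here the covering numbers are bounded.
- The variance vector lies in a given subspace of dimension $D_n=o(n)$, as with $o(n)$ known groups. Here $N\le(C/\epsilon)^{D_n}$.
- The variances satisfy $\sum_i|s_{i+1}-s_i|\le D_n=o(n)$. Such a vector is within $\epsilon$ of a step function with $O(D_n/\epsilon)$ jumps at unknown positions.

If the true variances lie outside the chosen class, Theorem 3.1 still applies under Assumption 3. Misspecifying the class therefore costs neither validity nor efficiency relative to the baseline.

Condition (c) fails for $[a,b]^n$. It also fails when, for some $\eta>0$, the first $\lfloor\eta n\rfloor$ variances range freely over $\{a,b\}$ and the rest are fixed. The best moments for this last class form a dictionary of size at most $d2^{\eta n}$. By (d), no estimator competes with that dictionary. The condition $\log J=o(n)$ in Theorem 3.1 is therefore sharp.

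## 5 Identification

If the true value is $\gamma_0$, then $V(\gamma)=\mu+AV$, where

$$A=e^{\rho M}e^{(\lambda-\lambda_0)W}e^{-\rho_0M},\qquad \mu=e^{\rho M}\bigl(e^{(\lambda-\lambda_0)W}X\beta_0-X\beta\bigr).$$

Define

$$D(\gamma,\gamma_0,s)^2=\|\mu\|_n^2+\|(A\,\mathrm{Diag}(s)A')_D\|_n^2 .$$

This quantity vanishes exactly when $V(\gamma)$ has centered and uncorrelated entries. Under normality, that means $\gamma$ is observationally equivalent to $\gamma_0$.

**Theorem 5.1.** *Let Assumption 2 hold, and let $\mathcal K_n\subset[0,b]^n$ be compact and convex. Some baseline satisfies Assumption 3 uniformly over $\gamma_0\in\Theta$ and $s\in\mathcal K_n$ if and only if, for some $\kappa_0>0$ and all large $n$,*

$$D(\gamma,\gamma_0,s)\ge\kappa_0\|\gamma-\gamma_0\|\quad\text{for all }\gamma\in\Gamma,\ \gamma_0\in\Theta,\ s\in\mathcal K_n.\tag{5.1}$$

*Proof.* Appendix C.1 gives an explicit construction. ∎

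No entropy condition is needed, so $\mathcal K_n=[a,b]^n$ is allowed. Appendix C.3 gives a design in which (5.1) holds on this whole cube while Assumption 6 of YDTJ fails, even with homoskedastic errors.

## 6 Conclusion and outlook

Under unknown heteroskedasticity, the ME can be improved at no asymptotic cost, and the best robust moments are feasible exactly on classes of entropy $o(n)$.

Three questions remain. We have not found the exact minimax variance on classes of larger entropy. Our benchmark is the best linear-quadratic estimator, and other moments may do better with non-normal errors. Finally, the results are asymptotic. Step 3 of Algorithm 1 is a quadratic problem that need not be convex in finite samples, and we make no claim about its cost for very large dictionaries.

# Appendix

## A Useful lemmas

**Lemma 1.** *Let $Z_1,\dots,Z_n$ be independent, and let $t_i=t(Z_i)\ge1$ have uniformly integrable squares. Let $\sigma$ range over nonempty sets of at most three units, and let $\omega_\sigma\ge0$ satisfy $\max_i\sum_{\sigma\ni i}\omega_\sigma\le C$. Consider $e^{o(n)}$ statistics $T=n^{-1}\sum_\sigma T_\sigma$, where $T_\sigma$ depends only on $(Z_i)_{i\in\sigma}$ and $|T_\sigma|\le\omega_\sigma\prod_{i\in\sigma}t_i^2$. Then $\max_T|T-\mathrm ET|=o_p(1)$.*

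*Proof.* Multiply $T_\sigma$ by $1(\max_{i\in\sigma}t_i\le K)$. The discarded parts of all the statistics are bounded by the single variable

$$\frac1n\sum_\sigma\omega_\sigma 1\Bigl(\max_{i\in\sigma}t_i>K\Bigr)\prod_{i\in\sigma}t_i^2 .$$

By independence, its mean tends to zero as $K\to\infty$, uniformly in $n$. Changing one $Z_i$ changes a retained part by at most $2CK^6/n$. McDiarmid's (1989) inequality bounds the probability of a deviation above $\epsilon$ by $2\exp\{-n\epsilon^2/(2C^2K^{12})\}$. Apply a union bound, and then let $K\to\infty$. ∎

**Lemma 2.** *Under Assumption 1, if a non-stochastic moment vector $h$ of fixed dimension has an envelope, then $n^{-1/2}h[V]$ is asymptotically $N(0,\Omega(h))$.*

*Proof.* By subsequences and the Cramér–Wold device, we may take $h$ scalar with $\Omega(h)$ convergent. A zero limit is trivial. Otherwise, let $v_i^K$ be $v_i1(|v_i|\le K)$ minus its mean. The differences $v^\alpha-(v^K)^\alpha$ are uncorrelated, so

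$$n^{-1}\mathrm E(h[V]-h[V^K])^2\le C\sup_i\mathrm E[v_i^21(|v_i|>K)].$$

Kelejian and Prucha (2001, Theorem 1) show that a standardized linear-quadratic form is asymptotically standard normal under the following conditions: its coefficient vector and matrix are bounded, its variables are independent and centered with uniformly bounded moments of some order above four, and its variance is at least $cn$. This applies to $h[V^K]$ for large $K$. Let $K\to\infty$. ∎

**Lemma 3.** *Let $x$ and $\tilde x$ be $\mathbb R^{N_n}$-valued functions of a random element $Z$, with $\|\tilde x-x\|=O_p(1)$. Let $\zeta\sim N(0,I_{N_n})$ be independent of $Z$. If $T_n(Z,x+\zeta)=o_p(1)$, then $T_n(Z,\tilde x+\zeta)=o_p(1)$.*

*Proof.* Given $Z$, the likelihood ratio of the two normal laws has second moment $e^{\|\tilde x-x\|^2}$. By the Cauchy–Schwarz inequality,

$$P(|T_n(Z,\tilde x+\zeta)|>\epsilon\mid Z)\le e^{\|\tilde x-x\|^2/2}\,P(|T_n(Z,x+\zeta)|>\epsilon\mid Z)^{1/2}=o_p(1).$$

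Bounded convergence completes the proof. ∎

For $a/2<q<K^2$, let $p_q$ be the symmetric law on $\{\pm\sqrt{a/2},\pm K\}$ with variance $q$. It gives $\{\pm K\}$ probability $(q-a/2)/(K^2-a/2)\le q/K^2$. Put $P_s=\bigotimes_ip_{s_i}$.

**Lemma 4.** *Let $\mathcal N_n\subset[a,b]^n$ have at least $e^{\eta n}$ elements, where $\eta>0$. Let $h(s)$ be moment vectors of fixed dimension such that $n^{-1}\sum_\alpha\|h_\alpha(s)-h_\alpha(s')\|^2\ge\epsilon^2>0$ for distinct $s,s'\in\mathcal N_n$. If $K$ is large enough in terms of $\eta$ and $b$, no randomized statistic $T_n$ of $V$ satisfies*

$$T_n-n^{-1/2}h(s)[V]=o_p(1)\quad\text{under }P_s,\text{ uniformly in }s\in\mathcal N_n .$$

*Proof.* Choose $K$ so that $\pi=2b/K^2<1/2$ and $H(\pi)<\eta$, where $H$ is the binary entropy in natural units. Draw $s$ uniformly from $\mathcal N_n$ and $V$ from $P_s$. Then draw $s'$ independently from the posterior $\Pi(\cdot\mid V)$, which depends only on $|V|=(|v_i|)_i$.

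If $T_n$ existed, $(s',V,T_n)$ would have the same law as $(s,V,T_n)$. Hence

$$n^{-1/2}(h(s)-h(s'))[V]=o_p(1).\tag{A.1}$$

By Chebyshev's inequality, with probability approaching one, $|V|$ lies in the set $\mathcal E$ of patterns with at most $\pi n$ entries equal to $K$. Since $|\mathcal E|\le e^{nH(\pi)}$,

$$P(s'=s,\ |V|\in\mathcal E)=\frac1{|\mathcal N_n|}\sum_{x\in\mathcal E}\sum_sP_s(|V|=x)\,\Pi(s\mid x)\le\frac{|\mathcal E|}{|\mathcal N_n|}\to0 .$$

Thus $s'\ne s$ with probability approaching one.

Given $(s,s',|V|)$, the signs of the $v_i$ are independent and uniform. On $\{s\ne s'\}$, some component $Q$ of the left side of (A.1) has conditional second moment at least $c\epsilon^2$, because $|v_i|\ge\sqrt{a/2}$. This component is a multilinear polynomial of degree at most two in the signs. Bonami's inequality gives $\mathrm EQ^4\le81(\mathrm EQ^2)^2$ for such polynomials (O'Donnell, 2014, Section 9.1). By the Paley–Zygmund inequality, $Q^2\ge c\epsilon^2/4$ with conditional probability at least $1/144$. This contradicts (A.1). ∎

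## B Proofs of main results

### B.1 Proof of Theorem 3.1

In $V(\gamma)=\mu+AV$, the vector $\mu$, the matrix $A$ and their derivatives of each fixed order are bounded uniformly on $\Gamma$. Let $h$ be admissible, or constant with a given envelope. Then $h(\gamma)[V(\gamma)]$ and its first two derivatives are linear-quadratic forms in $V$ with bounded coefficients and $O(n)$ constant terms. In particular,

$$\sup_{\gamma\in\Gamma}\|\partial^j\{h(\gamma)[V(\gamma)]\}\|\le C(n+\|V\|^2)=O_p(n),\qquad j=1,2.\tag{B.1}$$

The inequality is deterministic, so it also holds for random coefficients under the same envelope.

**The baseline estimator.** Lemma 1 on a finite grid and (B.1) give $\sup_\Gamma n^{-1}\|\partial S-\mathrm E\partial S\|=o_p(1)$. With Assumption 3, this implies, uniformly on $\Gamma$,

$$n^{-1}\|S(\gamma)\|\ge(\kappa-o_p(1))\|\gamma-\gamma_0\|-n^{-1}\|S(\gamma_0)\| .$$

Since $\|S(\tilde\gamma)\|\le\|S(\gamma_0)\|=O_p(\sqrt n)$, we obtain $\tilde\gamma-\gamma_0=O_p(n^{-1/2})$.

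Derivatives of the coefficients of $g^0$ are again robust moments, so they have mean zero at $\gamma_0$. Hence $n^{-1}\mathrm E\partial S(\gamma_0)=\Psi(g^0)$. By Assumption 3, its smallest singular value is at least $\kappa$. Expanding the first-order condition $\partial S(\tilde\gamma)'S(\tilde\gamma)=0$ gives the first expansion in (i). If $S$ has $d$ components, the same condition gives $S(\tilde\gamma)=0$ with probability approaching one.

It also follows that $f^0$ has an envelope, that $\Psi(f^0)=I_d$, and that $\Psi(u_B)=0$. Finally, the problem in (3.1) is convex, so

$$\mathrm{tr}\,\Omega(f^\circ,u_B-u^\circ)\ge0\qquad\text{whenever }\|B\|_{1,2}\le R.\tag{B.2}$$

**Ideal inputs.** First construct $\hat u$ and $\hat{\mathcal V}$ with $(\gamma_0,V)$ in place of $(\tilde\gamma,V(\tilde\gamma))$ in Step 2. We claim that

$$\hat{\mathcal V}-\mathcal V=o_p(1),\qquad \hat u[V]-u^\circ[V]=o_p(\sqrt n),\qquad \partial_\gamma\hat u[V(\gamma)]\big|_{\gamma_0}=o_p(n).\tag{B.3}$$

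We also claim that $\hat u$ has a fixed envelope with probability approaching one.

Let $Z_i$ consist of $v_i$, $\xi_i$ and the fold of unit $i$, and put $t_i=1+|v_i|+|\xi_i|$. If $\check\gamma$ were $\gamma_0$, then $\hat\Omega_r$ and $\hat\Psi_r$ would be unbiased. Lemma 1 makes them uniformly consistent over all members, and all $O(J^2)$ pairs of members, of the dictionary and the baseline. Replacing $\gamma_0$ with $\check\gamma$ changes them by $O_p(n^{-1/2})$ uniformly, by admissibility.

By bilinearity, the estimate of $\Omega(f^0+u_B)$ is consistent uniformly over $\|B\|_{1,2}\le R$. Moreover, $\hat u_r-u_{\hat B_r}$ is bounded by $o_p(1)$ times a fixed envelope, which proves the envelope claim. By (B.2) and the definition of $\hat B_r$,

$$\mathrm{tr}\,\Omega(u_{\hat B_r}-u^\circ)\le\mathrm{tr}\,\Omega(f^0+u_{\hat B_r})-\mathrm{tr}\,\mathcal V=o_p(1).$$

This proves the first claim in (B.3), and it shows that $\Omega(\hat u_r-u^\circ)=o_p(1)$.

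For the second claim, condition on the folds, on $(\xi,\xi_0)$ and on $(v_i)_{i\in F_r}$. Then $\hat u_r$ is fixed, and every $\alpha$ with $r(\alpha)=r$ avoids $F_r$. The conditional mean square of

$$n^{-1/2}\sum_{\alpha:\,r(\alpha)=r}(\hat u_r-u^\circ)_\alpha v^\alpha$$

is therefore at most $\mathrm{tr}\,\Omega(\hat u_r-u^\circ)=o_p(1)$. Sum over the three folds.

For the third claim, let $h$ be a member of the dictionary or the baseline, evaluated at $\gamma_0$. Consider

$$\frac1n\sum_\alpha1(r(\alpha)=r)\,h_\alpha\,\partial_\gamma V(\gamma)^\alpha\big|_{\gamma_0}.$$

By cyclic symmetry $P(r(\alpha)=r)=1/3$, so this statistic has mean $\Psi(h)/3$. Since $\partial_lv_i=m_{l,i}+\sum_jL_{l,ij}v_j$, each term involves at most three units. The weights required in Lemma 1 are built from products of the envelope with entries of $|L_l|$, and their sums over any unit are bounded. The statistics thus converge uniformly in $h$. By linearity and (B.1),

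$$n^{-1}\partial_\gamma\hat u[V(\gamma)]\big|_{\gamma_0}=\frac13\sum_r\Psi(u_{\hat B_r})+o_p(1)=o_p(1).$$

**Actual inputs and proof of (i).** Apply Lemma 3 with $Z$ consisting of $V$ and the folds, and with

$$\zeta=(\xi_0,\xi),\qquad x=(\sqrt n\gamma_0,V),\qquad \tilde x=(\sqrt n\tilde\gamma,V(\tilde\gamma)).$$

Here $\|\tilde x-x\|=O_p(1)$, because $\|V(\tilde\gamma)-V\|\le C\|\tilde\gamma-\gamma_0\|(\sqrt n+\|V\|)$. The objects $\hat u$ and $\hat{\mathcal V}$ depend only on the folds and the noisy input. Hence (B.3) and the envelope claim hold for Algorithm 1 itself. A Taylor expansion and (B.1) give

$$\hat u[V(\tilde\gamma)]=u^\circ[V]+o_p(\sqrt n)+o_p(n)\|\tilde\gamma-\gamma_0\|+O_p(n)\|\tilde\gamma-\gamma_0\|^2=u^\circ[V]+o_p(\sqrt n).$$

This is the second expansion in (i). Lemma 2 gives normality.

**Proof of (ii).** Let $G=-\Omega(f^\circ,u^\circ)$. Taking $B=OB^\circ$ in (B.2) gives $\mathrm{tr}(GO')\le\mathrm{tr}\,G$ for every orthogonal matrix $O$. Thus $\mathrm{tr}\,G$ equals the sum of the singular values of $G$. This forces $G$ to be symmetric and positive semidefinite. Consequently,

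$$\mathcal V^0=\Omega(f^\circ-u^\circ)=\mathcal V+2G+\Omega(u^\circ)\succeq\mathcal V,\qquad 2\,\mathrm{tr}\,G\le\mathrm{tr}\,\mathcal V^0 .$$

**Proof of (iii).** If $\Psi(Bg)=I_d$, then $Bg=f^0+u_B$. The trace statement now follows from (3.1). For a unit vector $w$, apply (B.2) to the matrix $-Rww'B/\|B\|_{1,2}$ and to its negative. This yields

$$|w'\Omega(f^\circ,u_B)w|\le R^{-1}\|B\|_{1,2}\,\mathrm{tr}\,G .$$

Since $Bg=f^\circ+(u_B-u^\circ)$,

$$w'\Omega(Bg)w\ge w'\mathcal Vw+2w'\Omega(f^\circ,u_B)w+2w'Gw\ge w'\mathcal Vw-R^{-1}\|B\|_{1,2}\,\mathrm{tr}\,\mathcal V^0 .\qquad∎$$

### B.2 Proof of Corollary 3.2

For each integer $R$, part (i) holds along every sequence of models with the given $\kappa$ and $\tau$. It therefore holds uniformly over these models. Choose $n_1<n_2<\cdots$ so that, for $n\ge n_R$, two bounds hold uniformly: each $o_p(1)$ term exceeds $1/R$ with probability at most $1/R$, and the bounded Lipschitz distances are at most $1/R$. Set $R_n=R$ for $n_R\le n<n_{R+1}$. Parts (ii) and (iii) are algebraic and hold for every $R$, and $\mathrm{tr}\,\mathcal V^0$ is bounded. ∎

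### B.3 Proof of Theorem 4.1

By (2.2), $\mathcal I^{-1}\preceq\mathcal V^0$. Hence $cI_d\preceq\mathcal I\preceq CI_d$ uniformly. The pair coefficients of $g^*$ are $L_{l,ij}/s_i+L_{l,ji}/s_j$, so $\mathsf d_\gamma(s,s')\le C\|s-s'\|_n$. Thus (c) implies (a). By Lemma 2, (b) implies (d).

**(a) implies (b).** Take a finite $\epsilon$-grid of $\Theta$. For each grid point $\gamma$, take a minimal $\epsilon$-net of $\mathcal S_n$ under $\mathsf d_\gamma$. The union $\mathcal N_n$ of these nets has $e^{o(n)}$ elements. Since $g^*$ is Lipschitz in $\gamma$, it is a $C\epsilon$-net under every $\mathsf d_{\gamma_0}$. Let $\epsilon=\epsilon_n\to0$ slowly enough that $\log|\mathcal N_n|=o(n)$ still holds. Use the components of $g^*(\cdot,s')$, for $s'\in\mathcal N_n$, as the dictionary.

Along any model sequence, some $h=g^*(\gamma_0,s')$ satisfies $\Omega(h-g^*)\to0$. Then $\Psi(h)=\Omega(h,g^*)=\mathcal I+o(1)$. Hence $\Psi(h)^{-1}h=Bg$, where $\|B\|_{1,2}$ is eventually below a constant $R$ that does not depend on the sequence. Also $\Omega(Bg)=\mathcal I^{-1}+o(1)$.

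Theorem 3.1(iii) gives $\mathrm{tr}\,\mathcal V\le\mathrm{tr}\,\mathcal I^{-1}+o(1)$. By (2.2), $\Omega(f^\circ-\mathcal I^{-1}g^*)\to0$. Theorem 3.1(i) now gives (b).

**(b) implies (a).** Suppose that (a) fails at $\gamma$. Along a subsequence, $\mathcal S_n$ contains an $\epsilon$-separated set with at least $e^{2\eta n}$ elements, for some $\epsilon,\eta>0$. Divide the bounded range of $\mathcal I(\gamma,s)$ into polynomially many cells of diameter $1/n$, and keep the fullest cell. This leaves a set $\mathcal N_n$ with at least $e^{\eta n}$ elements, on which $\mathcal I(\gamma,s)=\bar{\mathcal I}+O(1/n)$ for one matrix $\bar{\mathcal I}=\bar{\mathcal I}_n$.

Take $\gamma_0=\gamma$ and $V\sim P_s$, with $K$ as in Lemma 4. By (b),

$$-\bar{\mathcal I}\sqrt n(\bar\gamma-\gamma)=n^{-1/2}g^*(\gamma,s)[V]+o_p(1)$$

along every sequence $s\in\mathcal N_n$, and hence uniformly. This contradicts Lemma 4.

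**(d) implies (c).** Let $\gamma$ be the interior point in the statement, and let $z$ be the given column, say the first. If (c) fails, construct $\mathcal N_n$, $\bar{\mathcal I}$ and $K$ as above, now with separation in $\|\cdot\|_n$. Fix any sequence $s\in\mathcal N_n$.

For $\theta\in\mathbb R$, let the true parameter be $\gamma+\theta e_1/\sqrt n$, where $e_1$ is the first unit vector. Then $y=V(\gamma)$ has entries $y_i=v_i+\delta_i$, with $\delta_i=\theta z_i/\sqrt n$. Give the $y_i$ independent laws with probabilities

$$p_{q_i}(y)\,(1+\delta_iy/q_i),\qquad q_i=s_i+\delta_i^2 .$$

These laws have mean $\delta_i$ and second moment $q_i$. So $v_i$ is bounded, with mean zero and variance exactly $s_i$, and (d) applies. At $\theta=0$, the law of $y$ is $P_s$.

The four probabilities are smooth in $\delta_i$ and bounded away from zero. A Taylor expansion shows that, under $\theta=0$, the log-likelihood ratio is

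$$\theta\Delta_n-\tfrac12\theta^2\bar{\mathcal I}_{11}+o_p(1),\qquad \Delta_n=n^{-1/2}\sum_iz_iy_i/s_i ,$$

and $\Delta_n$ is asymptotically $N(0,\bar{\mathcal I}_{11})$.

We now use Hájek's (1972) observation that efficiency forces asymptotic linearity. Put $T_n=e_1'\bar{\mathcal I}\sqrt n(\bar\gamma-\gamma)$. By (d), under $\theta$ this statistic is asymptotically normal with mean $\theta\bar{\mathcal I}_{11}$ and variance at most $\bar{\mathcal I}_{11}+o(1)$. Every subsequence has a further subsequence along which $\bar{\mathcal I}_{11}\to\iota$ and $(T_n,\Delta_n)$ converges in law to some $(T,\Delta)$ under $\theta=0$.

By Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6), the limit law of $T_n$ under $\theta$ is the law of $T$ reweighted by $e^{\theta\Delta-\theta^2\iota/2}$. Therefore

$$\mathrm E\bigl[Te^{\theta\Delta-\theta^2\iota/2}\bigr]=\theta\iota .$$

Both $T$ and $\Delta$ are normal, so we may differentiate at zero. This gives $\mathrm E[T\Delta]=\iota$, and hence $\mathrm E(T-\Delta)^2=\mathrm ET^2-\iota\le0$.

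Thus $T_n-\Delta_n=o_p(1)$ under $P_s$ along every sequence $s\in\mathcal N_n$, and hence uniformly. The vectors $(z_i/s_i)_i$ are separated in $\|\cdot\|_n$, because $|z_i|\ge c$. This contradicts Lemma 4. ∎

## C Details of the identification conditions

### C.1 Proof of Theorem 5.1

Write $\Sigma=\mathrm{Diag}(s)$. A robust moment with an envelope has the form $x'V(\gamma)+V(\gamma)'PV(\gamma)$, where $x$ and $P$ are bounded and $P$ is symmetric with zero diagonal. Its mean is

$$x'\mu+\mu'P\mu+\mathrm{tr}\{P(A\Sigma A')_D\}.\tag{C.1}$$

By the Cauchy–Schwarz inequality, (C.1) is at most $CnD$ in absolute value. This proves necessity.

For sufficiency, let $t=\|\gamma-\gamma_0\|>0$ and $p=(\gamma,\gamma_0,(\gamma-\gamma_0)/t)$. Define

$$x_p=\mu/t,\qquad Q_p(s)=(A\Sigma A')_D/t .$$

Both numerators vanish at $\gamma=\gamma_0$. So $x_p$ and $Q_p(s)$ are averages of directional derivatives along the segment from $\gamma_0$ to $\gamma$. They are therefore bounded and Lipschitz in $p$, uniformly in $n$ and $s$.

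Let $P_p$ be the element of smallest norm in the compact convex set $\{Q_p(s):s\in\mathcal K_n\}$. The projection inequality and (5.1) give

$$n^{-1}\mathrm{tr}\{P_pQ_p(s)\}\ge\|P_p\|_n^2\quad\text{for all }s\in\mathcal K_n,\qquad \|x_p\|_n^2+\|P_p\|_n^2\ge\kappa_0^2 .$$

The set of triples $p$ is bounded and does not depend on $n$. Choose a finite $\epsilon$-net within it. For each net point $\bar p$, include in the baseline the moment

$$(1+C_1)x_{\bar p}'V(\gamma)+V(\gamma)'P_{\bar p}V(\gamma).$$

Here $C_1$ is a common upper bound for $t$ times the spectral norm of $P_{\bar p}$, and it does not depend on $\epsilon$. If $p$ is within $\epsilon$ of $\bar p$, then (C.1) shows that the mean of this moment, divided by $nt$, is at least

$$(1+C_1)\|x_{\bar p}\|_n^2-C_1\|x_{\bar p}\|_n^2+\|P_{\bar p}\|_n^2-C\epsilon\ \ge\ \kappa_0^2-C\epsilon .$$

For small $\epsilon$, Assumption 3 holds with $\kappa=\kappa_0^2/2$. ∎

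### C.2 Relation to the conditions of YDTJ

We read their moment, identification and rank conditions as holding uniformly in $n$, with scores divided by $n$, as their proofs require. Their moment condition implies Assumption 1. They leave $\beta$ unrestricted. However, their Assumption 5 bounds the concentrated estimator of $\beta$ by a constant, uniformly in $(\lambda,\rho)$ and with probability approaching one. A large box $\Gamma$ therefore loses nothing.

Near $\gamma_0$, Assumption 3 follows from their nonsingular Jacobian. To treat distant points, suppose that $n^{-1}\mathrm ES(\gamma_n)\to0$. The first block of (2.3) and their Assumption 5 force $\beta_n$ to approach its concentrated population value. Their Assumption 6 then gives $(\lambda_n,\rho_n)-(\lambda_0,\rho_0)\to0$, and so $\gamma_n-\gamma_0\to0$. Thus $n^{-1}\mathrm ES$ is bounded away from zero outside each neighborhood of $\gamma_0$, and Assumption 3 follows.

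### C.3 An example

Place the units on disjoint $6\times4$ tori. Let $W$ average the two neighbors along the 6-cycle, and let $M$ average the two neighbors along the 4-cycle. These matrices are symmetric and commute.

At position $(i,j)$, let $x_1=\chi_j$ and $x_2=\sqrt2\cos(\pi i/3)\chi_j$, where $\chi=(1,1,-1,-1)$. The vectors $x_1,x_2$ are orthonormal under $\|\cdot\|_n$ and satisfy

$$Wx_1=x_1,\qquad Wx_2=x_2/2,\qquad Mx_1=Mx_2=0 .$$

Take $X=x_1+x_2$. With $t=\lambda-\lambda_0$ and $r=\rho-\rho_0$, we have

$$A=e^{tW+rM},\qquad \mu=(e^t\beta_0-\beta)x_1+(e^{t/2}\beta_0-\beta)x_2 .$$

**Condition (5.1) holds on $[a,b]^n$ when $\beta_0$ is bounded away from zero.** The formula for $\mu$ gives $D\ge c(|t|+|\beta-\beta_0|)$ on $\Gamma$. At $t=0$, consider the entry of $e^{rM}\Sigma e^{rM}$ for two $M$-neighbors. The 4-cycle is bipartite, so this entry is an odd power series in $r$. Its coefficients are nonnegative, and the first is at least $a$. Hence $D\ge a|r|-C|t|$ for all $t$. The two bounds give (5.1).

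**Assumption 6 of YDTJ can fail.** Let $\Sigma=I_n$, $r=0$ and $\beta=\beta_0(e^t+e^{t/2})/2$. The first block of (2.3) has mean zero. So does the third, because $M\mu=0$ and $\mathrm{tr}(Me^{2tW})=0$. The mean of the second block, divided by $-n$, is

$$\tfrac13(\sinh2t+\sinh t)+\tfrac12\beta_0^2\,(e^t-e^{t/2})\bigl(e^t-\tfrac12e^{t/2}\bigr).$$

At $t=-2$, the first term is negative and the coefficient of $\beta_0^2$ is positive. For a suitable $\beta_0\ne0$, the population equations of YDTJ thus have a second root for every $n$.

**The efficiency gain is unbounded.** Now let $\beta_0=0$. Give half of the tori variance $a$ and the other half variance $b$. The mean of (2.3), divided by $-n$, consists of $2\beta$ and the gradient of $(2n)^{-1}\mathrm{tr}(e^{2tW+2rM}\Sigma)$. This function is strongly convex on $\Gamma$, so Assumption 3 holds for the ME.

The asymptotic variance of the ME of $\beta$ is $(a+b)/4$. By Theorem 4.1, Algorithm 1 attains $(\mathcal I^{-1})_{11}=ab/(a+b)$. The ratio is $(a+b)^2/(4ab)$, which is unbounded as $b/a\to\infty$.
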